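# Joint Maximum Likelihood Without Constraints in Two- and Three-Parameter Logistic Latent Trait Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint maximum likelihood estimates the latent traits of an item response model together with its item parameters. For the Rasch model, its consistency as the numbers $N$ of persons and $J$ of items both grow has been known since 1977. For the two- and three-parameter logistic models it has long been conjectured. We prove the conjecture for the unconstrained estimator, with any fixed number of traits and bounded true parameters. The item parameters are uniformly consistent whenever $\log J=o(N)$, even if the likelihood does not attain its supremum. If also $\log N=o(J)$, the maximizer exists and is unique up to an affine change of the traits. Under a further growth condition, the item estimates are asymptotically normal with the same variance as if the traits were observed. For the two-parameter model, existence has a sharp threshold $J=(\log N)/I^*$ with an explicit constant $I^*$. An information criterion selects the number of traits consistently.

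## 1 Introduction

Large matrices of binary responses arise in educational testing, psychological assessment and the study of consumer choice. They are commonly analyzed with the two-parameter logistic (2PL) and three-parameter logistic (3PL) models of Birnbaum (1968) and their multidimensional extensions. The classical way to fit these models is to treat the latent traits as fixed parameters and maximize the joint likelihood (Birnbaum, 1968; Lord, 1968). With a fixed number of items, this method suffers from the incidental parameter problem of Neyman and Scott (1948). Haberman (1977) showed that it is consistent in the Rasch model when persons and items both increase. The same conclusion has been conjectured for the 2PL and 3PL models, with support from simulations (Swaminathan and Gifford, 1983; Hambleton and Swaminathan, 1985). To our knowledge, it has not been proved.

In this paper, we prove the conjecture and determine when the estimator exists. There are three difficulties. First, unlike the Rasch log-likelihood, these log-likelihoods are not concave, and their curvature vanishes at infinity. Second, a good fit on average does not protect individual parameters, since one person with a huge estimated trait has unbounded leverage on every item. Third, the supremum of the likelihood need not be attained.

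Our starting point is the analysis of the joint likelihood in Lee, Chen and Sit (2024). They bound the average error of the fitted matrix, deduce that the factors are consistent after normalization, and then treat each item separately. They obtain efficiency because the Hessian, once the normalization is added as a penalty, has a nearly block-diagonal inverse. Their argument uses a compact parameter space throughout. We keep this scheme and remove the compactness. The main device is an exchange argument: resetting all badly estimated persons *and* items to their true values at the same time increases the likelihood.

Joint estimation has been studied extensively with bounded parameter spaces or curvature conditions. Chen, Li and Zhang (2019, 2020) introduced a constrained estimator and proved its average consistency. Limit distributions in generalized factor models were derived by Chen, Fernández-Val and Weidner (2021), Wang (2022), Liu et al. (2023), Lee, Chen and Sit (2024) and Cui and Xu (2026a). These works concern single-index likelihoods with a known link, which excludes an estimated guessing parameter. Recent theory for the unconstrained estimator covers the sparse Rasch model (Peng et al., 2025). Douglas (1997) and Cui and Xu (2026b) study different estimators, based on kernel smoothing and on the marginal likelihood. In logistic regression with a known design, existence is governed by separation (Albert and Anderson, 1984) and has a phase transition (Candès and Sur, 2020). Here the design of each person's regression is itself estimated.

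Several of our tools are borrowed. Counting sign patterns of low-rank matrices follows Srebro, Alon and Jaakkola (2005). The likelihood ratio inequality in Lemma 1 is of the type used by Wong and Shen (1995). The block-diagonal approximation also appears in Fernández-Val and Weidner (2016) and Chen, Dolado and Gonzalo (2021).

We make three contributions. First, we prove uniform consistency of the unconstrained estimator in both models, with no upper bound on $N$ in terms of $J$ for the item parameters. Second, we prove uniqueness, asymptotic normality and efficiency of the global maximizer. For the 3PL model, we know of no such result even for a constrained joint estimator. Third, we find the exact first-order threshold for existence in the 2PL model and its order in the 3PL model.

Section 2 introduces the models and the estimator. Section 3 states the results, and Section 4 discusses their limits. The Appendix contains all proofs.

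## 2 Model and Method

### 2.1 Setting

Person $i=1,\dots,N$ has a trait vector $\theta_i\in\mathbb R^K$. Item $j=1,\dots,J$ has a parameter $\psi_j=(a_j,d_j,c_j)$, consisting of a loading vector $a_j\in\mathbb R^K$, an intercept $d_j\in\mathbb R$ and a guessing parameter $c_j$. Let $\sigma(x)=1/(1+e^{-x})$ and
$$F(\theta,\psi)=c+(1-c)\,\sigma(d+a^\top\theta).$$
In the **2PL model**, $c_j=0$ is known and is dropped from $\psi_j$. In the **3PL model**, $c_j\in[0,1)$ is estimated. The classical models have $K=1$.

Write $\Xi$ for the collection of all $\theta_i$ and $\psi_j$, and $P(\Xi)$ for the matrix with entries $p_{ij}=F(\theta_i,\psi_j)$. True values carry a star and are nonrandom. The responses $y_{ij}$ are independent Bernoulli variables with means $p^*_{ij}$.

For an invertible matrix $B$ and a vector $b$, the map
$$\theta_i\mapsto B\theta_i+b,\qquad a_j\mapsto B^{-\top}a_j,\qquad d_j\mapsto d_j-a_j^\top B^{-1}b$$
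leaves $P(\Xi)$ unchanged. We call the result a *version* of $\Xi$.

### 2.2 Estimation

The joint log-likelihood is
$$l(\Xi)=\sum_{i=1}^N\sum_{j=1}^J\{y_{ij}\log p_{ij}+(1-y_{ij})\log(1-p_{ij})\}.$$
We maximize it over the whole parameter space, without bounds or penalties. Since a maximizer may not exist, we call $\hat\Xi$ a *near-maximizer* if $l(\hat\Xi)\ge\sup l-1$. Near-maximizers always exist and include all maximizers.

## 3 Theoretical Results

### 3.1 Consistency and Asymptotic Normality

Limits are taken along any sequence with $N,J\to\infty$ and $K$ fixed. Put $n=\min(N,J)$ and $L=\log(N+J)$. The following conditions are in force throughout.

**Assumption 1.** There are fixed compact sets $\mathcal T$ and $\mathcal U$ with $\theta_i^*\in\mathcal T$ and $\psi_j^*\in\mathcal U$ for all $i,j$. On $\mathcal U$ we have $a\ne0$, and in the 3PL model also $0<c<1$.

**Assumption 2.** The empirical distributions of the $\theta_i^*$ and of the $\psi_j^*$ converge weakly to laws $G$ and $H$. The law $G$ has a Lebesgue density, and $H(a^\top w=0)=0$ for every $w\neq0$.

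**Assumption 3.** In the 3PL model, the law of $a$ under $H$ is not a point mass.

**Theorem 1.** *Suppose that $\log J=o(N)$, and fix $\eta>0$. With probability tending to one, every near-maximizer has a version such that*
$$\max_{j\le J}\|\hat\psi_j-\psi_j^*\|\le\eta\qquad\text{and}\qquad \#\{i:\|\hat\theta_i-\theta_i^*\|>\eta\}\le\eta N .$$
*There is a constant $C_\eta$ such that, if $J\ge C_\eta\log N$, the second bound can be replaced by $\max_{i\le N}\|\hat\theta_i-\theta^*_i\|\le\eta$.*

Assumption 1 bounds the true parameters, not the estimates. The convergence in Assumption 2 holds almost surely for independent draws from $G$ and $H$. Assumption 3 follows from Assumption 2 when $K\ge2$. For $K=1$ it excludes the case of equal discriminations, in which the 3PL model is not identified (Maris and Bechger, 2009). Some restriction on $\log J$ is needed: if $N$ is below a small multiple of $\log J$, then with probability tending to one some item is answered correctly by everyone.

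For the limit distribution, let $g_{ij}$ and $h_{ij}$ be the gradients of $\operatorname{logit}F$ in $\psi$ and in $\theta$ at $(\theta_i^*,\psi_j^*)$. Put $\varepsilon_{ij}=y_{ij}-p_{ij}^*$, $w_{ij}=p^*_{ij}(1-p^*_{ij})$ and
$$\Phi_j=\frac1N\sum_i w_{ij}g_{ij}g_{ij}^\top,\qquad \Omega_i=\frac1J\sum_j w_{ij}h_{ij}h_{ij}^\top .$$
With $z_i=(1,\theta_i^{*\top})^\top$, we fix the version by the orthogonality condition
$$\sum_i z_i(\hat\theta_i-\theta_i^*)^\top=0. \tag{1}$$

**Theorem 2.** *Suppose that $L=o(n)$. With probability tending to one, $l$ has a maximizer, and it is unique up to versions. The version satisfying (1) obeys*
$$\max_j\Big\|\hat\psi_j-\psi_j^*-\Phi_j^{-1}\frac1N\sum_i\varepsilon_{ij}g_{ij}\Big\|+\max_i\Big\|\hat\theta_i-\theta_i^*-\Omega_i^{-1}\frac1J\sum_j\varepsilon_{ij}h_{ij}\Big\|=O_P\Big(\frac Ln\Big).$$
*Consequently, for each $j$ and each $i$,*
$$\sqrt N\,\Phi_j^{1/2}(\hat\psi_j-\psi_j^*)\xrightarrow{d}\mathcal N(0,I)\quad\text{if }\sqrt N L/n\to0,$$
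$$\sqrt J\,\Omega_i^{1/2}(\hat\theta_i-\theta_i^*)\xrightarrow{d}\mathcal N(0,I)\quad\text{if }\sqrt J L/n\to0 .$$

The matrix $N\Phi_j$ is the Fisher information for item $j$ when the traits are observed. Thus estimating the traits costs nothing to first order. For $N\ge J$, the condition for the items is $N\log^2N=o(J^2)$.

**Remark 1.** The guessing parameters are the same in every version. Suppose that $K=1$ and that the true traits have sample mean 0 and sample variance 1. Under (1), the estimated traits have mean 0 and variance $1+O_P(L/n)$. Hence Theorem 2 also holds for the usual standardized estimator, once its sign is fixed. Plug-in estimates of $\Phi_j$ and $\Omega_i$ are then consistent.

**Remark 2.** Let a constraint set contain a fixed neighborhood of the true parameters in the maximum norm. Under the condition of Theorem 2, the constrained and unconstrained estimators give the same fitted probabilities with probability tending to one.

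### 3.2 Existence of the Estimator

Let $\rho(y,p)=-y\log p-(1-y)\log(1-p)$, and define
$$I(\theta,w)=\int\rho\big(\mathbf 1\{a^\top w>0\},F(\theta,\psi)\big)\,dH(\psi),\qquad I^*=\min_{\theta\in\mathcal T,\ \|w\|=1}I(\theta,w).$$
By Assumption 2 and dominated convergence, $I$ is continuous. It is also positive, so $0<I^*<\infty$.

**Theorem 3.** *Suppose that $\log J=o(N)$ and that $\mathcal T$ is the support of $G$. Each of the following holds with probability tending to one.*

*(a) In either model, $l$ has no maximizer if $\limsup J/\log N<1/I^*$.*

*(b) In the 2PL model, $l$ has a maximizer if $\liminf J/\log N>1/I^*$.*

*(c) In the 3PL model, $l$ has a maximizer if $J\ge C\log N$ for a sufficiently large constant $C$.*

For $K=1$ and positive loadings, $I^*$ is the smallest exponential decay rate of the probability of a perfect or zero score. To first order, such scores are therefore the only obstacle in the 2PL model. For example, take $a_j^*=1$, $d_j^*=0$ and $G$ uniform on $[-2,2]$. Then $I^*=\log(1+e^{-2})$, and the threshold is $J\approx7.9\log N$. Below the threshold, the item parameters remain consistent by Theorem 1.

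### 3.3 Determining the Number of Traits

Let $\hat l_k$ be the supremum of the log-likelihood with $k$ traits. Let $\hat K$ minimize $-2\hat l_k+k\Lambda_{NJ}$ over a fixed finite set containing $K$. This is the unconstrained counterpart of the criteria of Chen and Li (2022) and Lee, Chen and Sit (2024).

**Theorem 4.** *If $(N+J)\log n=o(\Lambda_{NJ})$ and $\Lambda_{NJ}=o(NJ)$, then $\Pr(\hat K=K)\to1$.*

## 4 Discussions

The results show that constraints are not needed for the consistency or the efficiency of joint maximum likelihood in the 2PL and 3PL models. Divergent trait estimates do occur in short tests, but they leave the item parameters consistent.

Several questions remain. Our true traits are bounded, as in Haberman (1977), so normally distributed traits are not covered. Theorem 3 does not identify the constant in the existence threshold of the 3PL model. Theorems 1–3 require the fitted number of traits to be correct. Finally, the results concern global maximizers and give no guarantee for a particular algorithm.

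## Appendix: Proofs

The constant $C$ may change from line to line, and statements hold for all large $N$ and $J$. Fix $\eta_0>0$ such that the loss $\rho(y,F(\theta,\psi))$ and its first three derivatives are bounded on the closed $\eta_0$-neighborhoods of $\mathcal T$ and $\mathcal U$. In the 3PL model, we also require $0<c<1$ there. It suffices to consider $\eta\le\eta_0$.

We use the following *slab property*. For each $\nu>0$ there is $t>0$ such that, for all unit vectors $w$ and all real $b$,
$$\#\{i:|b+w^\top\theta_i^*|\le t\}\le\nu N,\qquad \#\{j:|w^\top a_j^*|\le t\}\le\nu J. \tag{A.1}$$
Otherwise, a subsequence of shrinking slabs would converge to a hyperplane with mass at least $\nu$ under $G$ or $H$, contrary to Assumption 2.

Assumptions 2 and 3 also provide points $\psi^0,\dots,\psi^K$ in the support of $H$ such that any $K$ of the loadings $a^0,\dots,a^K$ are linearly independent and, in the 3PL model, all are distinct. Indeed, independent draws from $H$ have these properties with positive probability.

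### A.1 The Average Error

Put $q(y,p)=yp+(1-y)(1-p)$ and $\rho_\tau(y,p)=-\log\min\{1,q(y,p)+\tau\}$ for $0<\tau<1$. Then $0\le\rho_\tau\le\min\{\rho,\log(1/\tau)\}$, and $\rho_\tau$ is $\tau^{-1}$-Lipschitz in $p$.

**Lemma 1.** *Let $S$ be a set of cells. Suppose that every vector in $\mathcal P\subset[0,1]^S$ is within $\tau$, in the maximum norm, of one of $M$ fixed vectors in $[0,1]^S$. With probability at least $1-e^{-x}$, all $p\in\mathcal P$ satisfy*
$$\sum_S\{\rho_\tau(y,p)-\rho(y,p^*)\}\ge\|p-p^*\|^2-6|S|\sqrt\tau-2(\log M+x).$$

*Proof.* For a covering vector $\bar p$, let $Z=\prod_S[\{q(y,\bar p)+2\tau\}/q(y,p^*)]^{1/2}$. The expectation of one factor is at most
$$\sqrt{\bar pp^*}+\sqrt{(1-\bar p)(1-p^*)}+2\sqrt\tau\le1-\tfrac12(\bar p-p^*)^2+2\sqrt\tau .$$
By Markov's inequality and a union bound, with probability at least $1-e^{-x}$ every $\bar p$ satisfies
$$\log Z\le-\tfrac12\|\bar p-p^*\|^2+2|S|\sqrt\tau+\log M+x .$$
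If $p$ is within $\tau$ of $\bar p$, the sum in the lemma is at least $-2\log Z$. Moreover, $\|\bar p-p^*\|^2\ge\|p-p^*\|^2-2\tau|S|$. ∎

To bound $M$, we use Warren's (1968) theorem in the form given by Alon (1995): a list of $r\ge D$ real polynomials of degree at most $k$ in $D$ variables has at most $(8ekr/D)^D$ sign vectors in $\{-1,0,1\}^r$.

Let $m=\lceil2/\tau\rceil$. Classify parameter values by the signs of
$$d_j+a_j^\top\theta_i-\operatorname{logit}(s/m),\qquad s=1,\dots,m-1,$$
and by the interval $[s/m,(s+1)/m)$ containing each $c_j$. Within a class, each $p_{ij}$ varies by at most $\tau$.

For the whole matrix with a fixed number $k\ge1$ of traits, $D=Nk+J(k+1)$ and $NJ/D\le n$. Taking $\tau=n^{-2}$ gives $\log M\le C(N+J)\log n$. Lemma 1 with $x=N+J$ shows that, with probability tending to one,
$$l(\Xi)-l(\Xi^*)\le C(N+J)\log n-\|P(\Xi)-P^*\|_F^2\quad\text{for all }\Xi. \tag{A.2}$$

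For fixed $\tau$, the same count gives $\log M=O(\log N)$ for the family of columns $\{(F(\theta_i^*,\psi))_i\}$ indexed by $\psi$. It gives $\log M=O(\log J)$ for the family of rows $\{(F(\theta,\psi_j^*))_j\}$ indexed by $\theta$.

### A.2 From Probabilities to Parameters

The next lemma concerns deterministic sequences. Convergence in probability or in distribution refers to a person $i$ drawn uniformly from $\{1,\dots,N\}$.

**Lemma 2.** *(a) Suppose that $\theta_i-\theta_i^*\to0$ in probability. If sequences $j$ and $\psi$ satisfy $N^{-1}\sum_i|F(\theta_i,\psi)-p^*_{ij}|\to0$, then $\psi-\psi_j^*\to0$.*

*(b) If $(NJ)^{-1}\|P(\Xi)-P^*\|_F^2\to0$, then there are versions of $\Xi$ with*
$$\frac1N\sum_i\min(1,\|\theta_i-\theta_i^*\|)+\frac1J\sum_j\min(1,\|\psi_j-\psi_j^*\|)\to0 .$$

*Proof.* We may pass to subsequences throughout. We begin with an observation that holds for arbitrary $\theta_i$. Suppose that
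$$N^{-1}\sum_i|F(\theta_i,\psi)-p^*_{ij}|\to0,\qquad \psi_j^*\to\psi^\circ,\qquad c\to\tilde c .$$
Since $F(\theta_i,\psi)>c$, we have $F(\theta,\psi^\circ)\ge\tilde c$ for $G$-almost every $\theta$. Thus $\tilde c<1$. The inequality is strict almost surely, because $a^\circ\neq0$ and $G$ has a density. The identity $d+a^\top\theta_i=\log\{(F-c)/(1-F)\}$ now gives
$$(\theta_i^*,\,d+a^\top\theta_i)\xrightarrow{d}(\theta,f(\theta)),\qquad f(\theta)=\log(\alpha+\beta e^{a^{\circ\top}\theta}), \tag{A.3}$$
where $\theta\sim G$ and
$$\alpha=\frac{c^\circ-\tilde c}{1-c^\circ},\qquad\beta=e^{d^\circ}\,\frac{1-\tilde c}{1-c^\circ}>0 .$$
This convergence holds jointly for finitely many such items.

(a) The sequence $(d,a)$ is bounded. Otherwise, dividing by its norm in (A.3) would give a nonzero affine function that vanishes $G$-almost surely. Any limit point $(d,a)$ satisfies $e^{d+a^\top\theta}=\alpha+\beta e^{a^{\circ\top}\theta}$ on a set of positive Lebesgue measure, and hence everywhere. Exponentials with distinct exponents are linearly independent, and $a^\circ\ne0$. Therefore $a=a^\circ$ and $\alpha=0$, which gives $\tilde c=c^\circ$ and $d=d^\circ$.

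(b) Let $e_j=N^{-1}\sum_i|p_{ij}-p_{ij}^*|$. The average $\bar e$ of the $e_j$ tends to zero. Every neighborhood of $\psi^k$ contains a fraction of the items that is bounded away from zero. We can therefore choose items $j_0,\dots,j_K$ with $\psi^*_{j_k}\to\psi^k$ and $e_{j_k}\to0$. Let $f_k,\alpha_k,\beta_k$ be their limits in (A.3).

We claim that every $\alpha_k$ is zero. This is immediate in the 2PL model. In the 3PL model, choose a unit vector $\lambda$ with $\sum_k\lambda_ka_{j_k}=0$. Then $\sum_k\lambda_k(d_{j_k}+a_{j_k}^\top\theta_i)$ does not depend on $i$. For a limit point $\lambda$, the function $\sum_k\lambda_kf_k$ is thus $G$-almost surely constant. It is real analytic on the open convex set $O$ where all $f_k$ are defined, and $G(O)=1$. Hence it is constant on $O$. Differentiating gives
$$\sum_k\lambda_ks_k(\theta)a^k=0,\qquad 1/s_k(\theta)=1+(\alpha_k/\beta_k)e^{-a^{k\top}\theta}>0,\qquad\theta\in O.$$
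The linear relation among $a^0,\dots,a^K$ is unique up to scale, and all its coefficients are nonzero. So all $\lambda_k$ are nonzero, and the functions $1/s_k$ are proportional to one another on $O$. Since $0,a^0,\dots,a^K$ are distinct, linear independence of exponentials forces $\alpha_k=0$ for every $k$.

It follows that $f_k(\theta)=d^k+a^{k\top}\theta$. Stack the indices of items $j_1,\dots,j_K$ as $\tilde A\theta_i+\tilde d$, and their limits as $A^\circ\theta+d^\circ$, where $A^\circ$ is invertible. The matrix $\tilde A$ is eventually invertible, since otherwise a nonzero linear combination of the limits would be constant. The version with traits $(A^\circ)^{-1}(\tilde A\theta_i+\tilde d-d^\circ)$ then satisfies $\theta_i-\theta_i^*\to0$ in probability.

By part (a), $\|\psi_j-\psi_j^*\|\to0$ uniformly over the items with $e_j\le\sqrt{\bar e}$. These items make up a fraction of at least $1-\sqrt{\bar e}$. ∎

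### A.3 Proof of Theorem 1

The next lemma shows that a badly estimated item loses an amount of order $N$, even if its losses on a small fraction of the persons are ignored.

**Lemma 3.** *For each $\eta\in(0,\eta_0]$ there are $\kappa,\delta_0>0$ and events $\mathcal A_j,\mathcal B_i$ with $\Pr(\mathcal A_j^c)\le e^{-\kappa N}$ and $\Pr(\mathcal B_i^c)\le e^{-\kappa J}$, such that the following hold for all $\delta\le\delta_0$.*

*(a) Suppose that $\mathcal A_j$ occurs, $|\mathcal I|\ge(1-\delta)N$, $\|\theta_i-\theta_i^*\|\le\delta$ for $i\in\mathcal I$, and $\|\psi-\psi_j^*\|>\eta$. Then*
$$\sum_{i\in\mathcal I}\rho(y_{ij},F(\theta_i,\psi))\ge\sum_{i=1}^N\rho(y_{ij},p_{ij}^*)+\kappa N .$$

*(b) Suppose that $\mathcal B_i$ occurs, $|\mathcal J|\ge(1-\delta)J$, $\|\psi_j-\psi_j^*\|\le\delta$ for $j\in\mathcal J$, and $\|\theta-\theta_i^*\|>\eta$. Then*
$$\sum_{j\in\mathcal J}\rho(y_{ij},F(\theta,\psi_j))\ge\sum_{j=1}^J\rho(y_{ij},p_{ij}^*)+\kappa J .$$

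*Proof.* There is $\kappa>0$ such that, for all $j,\psi,i,\theta$ as in the statement,
$$\frac1N\sum_i\{F(\theta_i^*,\psi)-p_{ij}^*\}^2\ge6\kappa,\qquad\frac1J\sum_j\{F(\theta,\psi_j^*)-p^*_{ij}\}^2\ge6\kappa .$$
The first bound follows from Lemma 2(a) by contradiction. For the second, (A.1) shows that half of the items satisfy $|a_j^{*\top}(\theta-\theta_i^*)|>t\eta$. For these items the difference of probabilities is bounded below, by Assumption 1.

Fix $\tau$ with $6\sqrt\tau\le\kappa$. Let $\mathcal A_j$ be the event of Lemma 1 for column $j$, with $x=\kappa N$. Since $\log M=o(N)$, on this event
$$\sum_{i=1}^N\rho_\tau(y_{ij},F(\theta_i^*,\psi))\ge\sum_{i=1}^N\rho(y_{ij},p^*_{ij})+2\kappa N .$$
By the properties of $\rho_\tau$, part (a) follows once
$$\delta\log(1/\tau)+\frac1{\tau N}\sum_{i\in\mathcal I}|F(\theta_i,\psi)-F(\theta_i^*,\psi)|\le\kappa. \tag{A.4}$$

Apply (A.1) with $\nu=\kappa\tau/2$, and let $\delta\le t/2$. If $a=0$, the sum in (A.4) vanishes. Otherwise, all but $\nu N$ persons satisfy $|d+a^\top\theta_i^*|>t\|a\|$. For such a person in $\mathcal I$, the two indices $d+a^\top\theta_i$ and $d+a^\top\theta_i^*$ have the same sign and absolute value at least $t\|a\|/2$. The corresponding summand is therefore at most
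$$\min\{\delta\|a\|,\ e^{-t\|a\|/2}\}.$$
This tends to zero uniformly in $a$ as $\delta\to0$, which proves (A.4) for small $\delta$.

For (b), define $\mathcal B_i$ in the same way from row $i$. If $\theta\ne0$, all but $\nu J$ items satisfy $|a_j^{*\top}\theta|>t\|\theta\|$. For those in $\mathcal J$,
$$|F(\theta,\psi_j)-F(\theta,\psi_j^*)|\le2\delta+\min\{\delta\|\theta\|,\ Ce^{-t\|\theta\|/2}\}.$$
If $\theta=0$, this bound holds for every $j\in\mathcal J$. The same argument then applies. ∎

*Proof of Theorem 1.* Fix a small $\delta\le\min(\delta_0,\eta)$. By (A.2), with probability tending to one, all near-maximizers satisfy $(NJ)^{-1}\|P(\hat\Xi)-P^*\|_F^2\le C\log n/n$. Lemma 2(b) applies to every sequence, and hence uniformly over this set. Thus every near-maximizer has a version in which the sets
$$\mathcal I=\{i:\|\hat\theta_i-\theta_i^*\|\le\delta\},\qquad\mathcal J=\{j:\|\hat\psi_j-\psi_j^*\|\le\delta\}$$
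have at least $(1-\delta)N$ and $(1-\delta)J$ elements. Also, all the events $\mathcal A_j$ occur with probability at least $1-Je^{-\kappa N}\to1$.

Let $\mathcal R$ and $\mathcal C$ be the sets of persons and items whose errors exceed $\eta$. Then $|\mathcal R|\le\delta N\le\eta N$. Form $\Xi'$ by resetting the parameters in $\mathcal R$ and $\mathcal C$ to their true values. We compare the losses on the cells that change.

The sets $\mathcal I\times\mathcal C$ and $\mathcal R\times\mathcal J$ are disjoint, and losses are nonnegative. So the old loss on the changed cells is at least the sum of the old losses on these two sets. The new loss is at most the sum of the new losses on the full columns in $\mathcal C$ and the full rows in $\mathcal R$.

All parameters of $\Xi'$ lie within $\eta_0$ of the truth, and those indexed by $\mathcal I$ and $\mathcal J$ lie within $\delta$. Hence the new loss of a column $j\in\mathcal C$ is at most $\sum_i\rho(y_{ij},p_{ij}^*)+C\delta N$. The new loss of a row $i\in\mathcal R$ is at most $\sum_j\rho(y_{ij},p_{ij}^*)+C\delta J$, which is at most $CJ$. The constant does not depend on $\delta$, so we may assume that $C\delta\le\kappa/2$.

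Let $W$ be the number of persons for whom $\mathcal B_i$ fails. Lemma 3 gives
$$1\ge l(\Xi')-l(\hat\Xi)\ge\frac\kappa2N|\mathcal C|+\frac\kappa2J\,\#\{i\in\mathcal R:\mathcal B_i\text{ occurs}\}-CJW .$$
Since $E(JW/N)\le Je^{-\kappa J}\to0$, this forces $\mathcal C=\emptyset$ with probability tending to one. If $J\ge(2/\kappa)\log N$, then $\Pr(W>0)\le1/N$. When $W=0$, the inequality also forces $\mathcal R=\emptyset$. ∎

### A.4 Proof of Theorem 2

For $x=(u_1,\dots,u_N;v_1,\dots,v_J)$, with one block for each person and each item, put
$$\|x\|_2^2=N^{-1}\sum_i\|u_i\|^2+J^{-1}\sum_j\|v_j\|^2 .$$
Let $\|x\|_\infty$ be the largest Euclidean norm of a block, so that $\|x\|_2\le\sqrt2\|x\|_\infty$. The information form, with (1) added as a penalty, is
$$Q(x)=\frac1{NJ}\sum_{i,j}w_{ij}(h_{ij}^\top u_i+g_{ij}^\top v_j)^2+\Big\|\frac1N\sum_iz_iu_i^\top\Big\|_F^2 .$$

**Lemma 4.** *We have $\|x\|_2^2\le CQ(x)$ for all $x$.*

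*Proof.* With $m=d+a^\top\theta$, the differential of $F$ is
$$\mathrm dF=(1-c)\,\sigma'(m)\Big\{\mathrm dm+\frac{1+e^{-m}}{1-c}\,\mathrm dc\Big\}.$$
Hence $h_{ij}^\top u_i+g_{ij}^\top v_j$ equals a positive factor, bounded above and away from zero, times
$$\zeta_{ij}=a_j^{*\top}u_i+b_j^\top z_i+\gamma_je^{-a_j^{*\top}\theta_i^*}.$$
Here $(b_j,\gamma_j)$ is a linear function of $v_j$ with norm comparable to $\|v_j\|$, and $\gamma_j=0$ in the 2PL model. Let $r_j=N^{-1}\sum_i\zeta_{ij}^2$, with average $\bar r\le CQ(x)$.

We first bound the $\gamma_j$ in the 3PL model. Take closed balls of radius $s$ around $a^0,\dots,a^K$. Choose $s$ so small that the centers are more than $4s$ apart and any $K$ vectors from different balls are linearly independent. Each ball contains the loadings of a fraction of the items that is bounded away from zero. So the $k$th ball contains the loading of an item $j_k$ with $r_{j_k}\le C\bar r$.

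Given $j$, discard one ball so that $a_j^*$ is at distance at least $s$ from the other $K$ balls. Write $a_j^*=\sum_k\mu_ka^*_{j_k}$ in terms of the remaining items. The coefficients $\mu_k$ are bounded.

The difference $\zeta_{ij}-\sum_k\mu_k\zeta_{ij_k}$ does not involve $u_i$. It is a linear combination of $1$, the coordinates of $\theta_i^*$, and $K+1$ exponentials, one of which has coefficient $\gamma_j$. The exponents range over a compact set of tuples of distinct nonzero vectors. The Gram matrix of these functions under $G$ is therefore uniformly positive definite. By equicontinuity, so is their empirical Gram matrix. Thus $\gamma_j^2\le C(r_j+\bar r)$, and $J^{-1}\sum_j\gamma_j^2\le CQ(x)$.

Let $U,A,Z,B$ be the matrices with rows $u_i,a_j^*,z_i,b_j$. In both models, we now have $\|UA^\top+ZB^\top\|_F^2\le CNJ\,Q(x)$. By (A.1), the eigenvalues of $Z^\top Z/N$ and $A^\top A/J$ are bounded away from zero.

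Write $U=U_\perp+Z\Gamma$ with $Z^\top U_\perp=0$. The penalty in $Q$ gives $\|\Gamma\|_F^2\le CQ(x)$. By orthogonality,
$$\|UA^\top+ZB^\top\|_F^2=\|U_\perp A^\top\|_F^2+\|Z(B+A\Gamma^\top)^\top\|_F^2 .$$
This bounds $\|U_\perp\|_F^2/N$ and $\|B+A\Gamma^\top\|_F^2/J$ by $CQ(x)$, which proves the lemma. ∎

*Proof of Theorem 2.* By Theorem 1, with probability tending to one, all near-maximizers have versions within $\eta$ of $\Xi^*$ in the maximum norm. This neighborhood is compact, so a maximizer exists.

Regress $\hat\theta_i$ on $z_i$, obtaining $\hat\theta_i=b+B\theta_i^*+\text{residual}$, where $\|b\|+\|B-I\|\le C\eta$. The version with traits $B^{-1}(\hat\theta_i-b)$ is the unique version satisfying (1). Its error $\Delta=\hat\Xi-\Xi^*$ obeys $\|\Delta\|_\infty\le C\eta$. For small $\eta$ it is an interior point, so the score vanishes there.

Let $\mathbb H$ be the self-adjoint operator representing $Q$ in the inner product of $\|\cdot\|_2$. Write $\mathbb H=\mathbb D+\mathbb C$, where $\mathbb D$ is block diagonal with blocks $\Omega_i$ and $\Phi_j$, and
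$$(\mathbb Cx)_i=\frac1J\sum_jw_{ij}h_{ij}g_{ij}^\top v_j+\frac1N\sum_{i'}(z_i^\top z_{i'})u_{i'},\qquad(\mathbb Cx)_j=\frac1N\sum_iw_{ij}g_{ij}h_{ij}^\top u_i .$$
Then $\|\mathbb Cx\|_\infty\le C\|x\|_2$. The blocks of $\mathbb D$ have bounded inverses. For $\Phi_j$, apply Lemma 4 to vectors supported on item $j$. For $\Omega_i$, use that $h_{ij}$ is a multiple of $a_j^*$, with a factor bounded away from zero.

Let $\mathcal S(\Xi)$ be the score, with person blocks divided by $J$ and item blocks divided by $N$. Put $S=\mathcal S(\Xi^*)$. If $\sum_iz_iu_i^\top=0$ and $\|x\|_\infty\le\eta_0$, Taylor's theorem gives
$$\mathcal S(\Xi^*+x)=S-(\mathbb H-\mathbb W)x+R(x).$$
Here $\mathbb W$ is the similarly scaled Hessian of $\sum_{i,j}\varepsilon_{ij}\operatorname{logit}F(\theta_i,\psi_j)$ at $\Xi^*$. The remainder satisfies $R(0)=0$ and
$$\|R(x)-R(x')\|_\infty\le C(\|x\|_\infty+\|x'\|_\infty)\|x-x'\|_\infty. \tag{A.5}$$

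Put $\delta_n=\sqrt{L/n}$, and split $\mathbb W=\mathbb W_d+\mathbb W_o$ into its block-diagonal and off-diagonal parts. The following bounds hold with probability tending to one.

By Hoeffding's inequality, $\|S\|_\infty$ and the norms of all blocks of $\mathbb W_d$ are at most $C\delta_n$. An $N\times J$ matrix with independent, bounded, centered entries has spectral norm at most $C(\sqrt N+\sqrt J)$ with probability tending to one (Vershynin, 2018, Theorem 4.4.5). Hence $\|\mathbb W_ox\|_2\le Cn^{-1/2}\|x\|_2$. Boundedness of the entries also gives $\|\mathbb W_ox\|_\infty\le C\|x\|_2$.

Lemma 4 now yields $\|x\|_2\le C\|(\mathbb H-\mathbb W)x\|_2$. Combining this with $\mathbb Dx=(\mathbb H-\mathbb W)x-\mathbb Cx+\mathbb Wx$, and absorbing the term $C\delta_n\|x\|_\infty$, we obtain
$$\|x\|_\infty\le C\|(\mathbb H-\mathbb W)x\|_\infty\quad\text{for all }x. \tag{A.6}$$

The score equation reads $(\mathbb H-\mathbb W)\Delta=S+R(\Delta)$. For small $\eta$, (A.5) and (A.6) show that it has at most one solution that satisfies (1) and $\|\Delta\|_\infty\le C\eta$. This proves uniqueness. They also give $\|\Delta\|_\infty\le C\delta_n$.

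Finally,
$$(\mathbb H-\mathbb W)(\Delta-\mathbb D^{-1}S)=R(\Delta)+\mathbb W_d\mathbb D^{-1}S-\mathbb C\mathbb D^{-1}S+\mathbb W_o\mathbb D^{-1}S .$$
The first two terms on the right are $O_P(\delta_n^2)$ in the maximum norm. Each coordinate of the third is linear in the $\varepsilon_{ij}$, with coefficients of order $1/(NJ)$. Hoeffding's inequality bounds all these coordinates by $C\sqrt{L/(NJ)}\le C\delta_n^2$.

An item coordinate of the fourth term has the form
$$\frac1{NJ}\sum_i\sum_{j'}\omega_{ijj'}\,\varepsilon_{ij}\varepsilon_{ij'}$$
with bounded nonrandom $\omega_{ijj'}$. The terms with $j'=j$ contribute $O(1/J)$. Conditionally on column $j$, the remaining sum is linear in independent centered variables, and Hoeffding's inequality again gives $C\sqrt{L/(NJ)}$. Person coordinates are treated symmetrically.

Thus $\|\Delta-\mathbb D^{-1}S\|_\infty=O_P(\delta_n^2)$ by (A.6), which is the stated expansion. The limit laws follow from the Lindeberg theorem. ∎

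### A.5 Proof of Theorem 3

Part (c) follows from Theorem 1 with $\eta=\eta_0$ and compactness.

For the other parts, fix a small $\nu>0$ and let $t$ be as in (A.1). For each fixed unit vector $w$,
$$\frac1J\sum_j\rho\big(\mathbf 1\{a_j^{*\top}w>0\},F(\theta,\psi_j^*)\big)\to I(\theta,w)\quad\text{uniformly in }\theta\in\mathcal T. \tag{A.7}$$
Indeed, the summand is bounded, $H$-almost everywhere continuous in $\psi$, and uniformly Lipschitz in $\theta$.

(a) For some $\epsilon>0$ we have $N\ge e^{J(I^*+\epsilon)}$. Let $(\theta^\circ,w^\circ)$ attain $I^*$. Call a response pattern *admissible* if it equals $\mathbf 1\{a_j^{*\top}w^\circ>0\}$ on every item with $|a_j^{*\top}w^\circ|>t$.

A fraction of the persons, bounded away from zero, lies within $\nu$ of $\theta^\circ$. By (A.1) and (A.7), each of them produces any given admissible pattern with probability at least $e^{-J(I^*+C\nu)}$. If $C\nu\le\epsilon/2$, the probability that some admissible pattern never occurs is at most
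$$2^J\exp(-e^{\epsilon J/2}/C_\nu)\to0$$
for a constant $C_\nu$.

Suppose that a maximizer exists. By Theorem 1, it has a version with $\max_j\|\hat a_j-a_j^*\|\le t$. The pattern $(\mathbf 1\{\hat a_j^\top w^\circ>0\})_j$ is then admissible, so some person $i$ produced it. Moving $\hat\theta_i$ in the direction $w^\circ$ strictly increases the likelihood, a contradiction.

(b) Let $R_0=\max_{\mathcal U}\|a\|$ and $\eta=\min\{\eta_0,t/(2+R_0)\}$. Take a finite $\eta$-net of the unit sphere. For $w$ in the net, consider the event that
$$y_{ij}=\mathbf 1\{a_j^{*\top}w>0\}\quad\text{for all }j\text{ with }|a_j^{*\top}w|>t .$$
By (A.1) and (A.7), its probability is at most $e^{-J(I^*-C\nu)}$. For small $\nu$, a union bound shows that, with probability tending to one, it occurs for no person and no $w$ in the net.

Now take a near-maximizer, in a version whose item parameters are within $\eta$ of the truth. Suppose that $\hat\theta_i\ne0$, and choose $w$ in the net within $\eta$ of $w'=\hat\theta_i/\|\hat\theta_i\|$. Some item $j$ satisfies $(2y_{ij}-1)a_j^{*\top}w<-t$. Since $|\hat a_j^\top w'-a_j^{*\top}w|\le(1+R_0)\eta$, we obtain
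$$(2y_{ij}-1)\hat a_j^\top w'\le-\eta .$$
The loss in cell $(i,j)$ is therefore at least $\eta\|\hat\theta_i\|-C$. The total loss of a near-maximizer is at most $NJ\log2+1$.

For the given data, all near-maximizers thus have versions in one compact set. Hence the supremum is attained. ∎

### A.6 Proof of Theorem 4

We have $\hat l_K\ge l(\Xi^*)$. For $k>K$, (A.2) gives $\hat l_k-\hat l_K=O_P((N+J)\log n)=o_P(\Lambda_{NJ})$. So $k$ is rejected with probability tending to one.

For $k<K$, regard a $k$-trait parameter as a $K$-trait parameter by appending zeros. In every version, its traits lie in an affine hyperplane. By (A.1), half of the true traits are at distance more than $t$ from that hyperplane. Lemma 2(b) therefore shows that $(NJ)^{-1}\|P(\Xi)-P^*\|_F^2$ is bounded away from zero over all such parameters. By (A.2), $\hat l_K-\hat l_k\ge NJ/C$ with probability tending to one. Since $\Lambda_{NJ}=o(NJ)$, this $k$ is also rejected. ∎
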